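# The Cost of Delay in Real-Time Variable-Rate Coding of Markov Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite Markov source is compressed at a variable rate, and each symbol must be reproduced within $d$ time units. Encoder and decoder have unlimited memory, and the cost is the rate plus $\beta$ times the distortion. Unless sending nothing attains Shannon's limit, the least cost exceeds that limit by $\Theta(\log d/d)$. For almost every such $\beta$ the excess is $(\frac12+o(1))\log d/d$, and block codes attain it. These results hold for every irreducible aperiodic chain and every finite distortion measure, including the distortion levels at which the rate–distortion function is unknown.

## I. Introduction

A discrete Markov source is described, as it evolves, over a noiseless variable-rate link. The decoder has to commit to a reproduction of each symbol within $d$ time units, and neither side is limited in memory. The case $d=0$ is real-time coding. As $d\to\infty$, the best performance tends to the rate–distortion function. We determine how quickly.

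The real-time literature describes the form of optimal systems. Witsenhausen [1] showed that a fixed-rate encoder needs only the current source symbol and the state of the decoder. Walrand and Varaiya [2] and Teneketzis [3] obtained structure theorems for noisy channels. Kaspi and Merhav [4] treated variable-rate coding with a Lagrangian cost; our model is their infinite-memory model with a delay added. Gaarder and Slepian [5] studied finite-state systems. Asnani and Weissman [6] characterized the optimum with lookahead $d$, for a memoryless source, by an average-cost optimality equation. These results do not give the size of the gap to Shannon's limit. For *lossless* coding of a memoryless source, the gap decays exponentially in $d$ [7].

The sharp results on lossy coding under an average distortion criterion concern block codes and memoryless sources. Pilc [8] and Zhang, Yang and Wei [9] found the redundancy $(\log n)/(2n)$ of fixed-rate codes of length $n$. Fan [10] recently determined the variable-rate coefficient for general memoryless sources, using the functional information of a test channel (see also [11]). These converses rely on the product form of the optimal backward channel, which makes the information density a sum of independent terms.

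No such description exists for a Markov source. Its rate–distortion function is known explicitly at small distortions, under conditions given by Gray [12]. In general it is accessible only through block approximations [13]; see [14] for recent work on the binary case. To our knowledge, no converse of order $(\log n)/n$ was known for general Markov sources, even for block codes.

Let $J_d(\beta)$ be the least value of $\text{(rate)}+\beta\cdot\text{(distortion)}$ with delay $d$, and let $F(\beta)=\min_D\{R(D)+\beta D\}$ be Shannon's limit. We prove that, whenever rate zero does not attain $F(\beta)$,
$$
\Big(\frac12-o(1)\Big)\frac{\log d}{d}\ \le\ J_d(\beta)-F(\beta)\ \le\ \big(1+o(1)\big)\frac{\log d}{d},
$$
and that the lower bound is tight for almost every $\beta$. Nothing is assumed about the optimal test channel.

The converse compares two structural facts about the information density of a segment of $m$ source symbols.

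- For *every* nearly optimal test channel, and a suitable large $m$, this density has entropy at least about $\frac12\log m$ given the channel output.
- For an encoder of the form found in [1], [4], it is almost determined by the output together with the $d$ source symbols on each side of the segment.

Given the output, the segment and its neighbors must therefore share about $\frac12\log m$ nats. The source itself has only $O(1)$ nats of such dependence, and the difference is wasted once in every $d+m$ symbols.

Section II contains the model and the tools. Section III proves the structure theorem for test channels, Section IV the converse, and Section V the direct part. Each of these three sections opens with its main result. Section VI concludes, and auxiliary proofs are in the Appendix.

## II. Preliminaries

Logarithms are natural, and a binary word of $k$ bits has length $k\log2$. Intervals are sets of consecutive integers. We write $X_B=(X_t)_{t\in B}$ and $X^n=X_{[1,n]}$. Relative entropy is denoted by $\mathrm{KL}$ and standard deviation by $\mathrm{sd}$. The conditional total correlation is
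$$
\mathrm{TC}(U_1,\dots,U_K|V)=\sum_iH(U_i|V)-H(U_1,\dots,U_K|V).
$$

The source $(X_t)_{t\in\mathbb Z}$ is a stationary, irreducible, aperiodic Markov chain on a finite alphabet, with law $P$ and entropy rate $\bar H$. Zero transition probabilities are allowed. The reproduction alphabet is finite, and the distortion measure satisfies $0\le\rho(x,\hat x)\le\bar\rho<\infty$. For strings, $\rho$ denotes the *sum* of the letter distortions.

We fix $\beta>0$. The letter $C$ denotes constants that depend only on the source, $\rho$ and $\beta$, and that may change from line to line.

Three properties of the source are verified in Appendix A. First, there is a constant $\kappa$ such that, for every finite interval $G$ and every set $B$ disjoint from it,
$$
P(x_G|x_B)\le e^\kappa P(x_G). \tag{1}
$$
Hence $I(X_G;X_B)\le\kappa$ and $0\le H(X^n)-n\bar H\le\kappa$. Second, if changing one coordinate changes $f$ by at most $a$, then
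$$
\mathrm{Var}\,f(X^n)\le Ca^2n. \tag{2}
$$
Third, for any $f$ and any consecutive disjoint intervals $G_1,\dots,G_k$ of equal length,
$$
\mathrm{Var}\sum_{i=1}^kf(X_{G_i})\le Ck\,\mathrm{Var}\,f(X_{G_1}). \tag{3}
$$

We will often use the elementary inequality
$$
\mathbf E|\Lambda|\le\mathbf E\Lambda+2\,\mathbf Ee^{-\Lambda}. \tag{4}
$$
In particular, a log-likelihood ratio satisfies $\mathbf E|\Lambda|\le\mathbf E\Lambda+2$ under the law in its numerator.

**Codes.** A code with horizon $T$ and delay $d$ operates in stages $t=1,\dots,T+d$. At stage $t$, the encoder selects an index $Y_t$ from a finite set, as a possibly random function of $(X^{\min(t,T)},Y^{t-1})$. The index is sent with a prefix code determined by $Y^{t-1}$, and $\ell_t$ denotes the length of the codeword. A prefix code with a single word may use the empty word. For $t>d$, the decoder outputs $\hat X_{t-d}=g_t(Y^t)$. The cost of the code is
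$$
J=\frac1T\,\mathbf E\Big[\sum_{t=1}^{T+d}\ell_t+\beta\rho(X^T,\hat X^T)\Big].
$$
Up to a constant factor, this is the cost of [4] with $\lambda=(\log2)/\beta$.

Let $J_d(\beta)$ be the infimum of $J$ over all horizons and codes. Since codes can be concatenated, this is also the limit of the optimal cost as $T\to\infty$. Let $R_d(D)$ be the infimum of the rate over time-shared codes with delay $d$ and average distortion at most $D$. A block code of length $n$ is a code with $T=n$ and $d=n-1$.

**Shannon's limit.** Let $R_n(D)$ be the $n$th-order rate–distortion function per letter, and let $R(D)=\lim_n R_n(D)$. For $s\ge0$, put
$$
F_n(s)=\min_{P_{\hat X^n|X^n}}\big\{I(X^n;\hat X^n)+s\,\mathbf E\rho(X^n,\hat X^n)\big\},\qquad F(s)=\min_D\{R(D)+sD\}.
$$
The bounds of Wyner and Ziv [13], rederived in Appendix A, read
$$
nF(s)\le F_n(s)\le nF(s)+\kappa,\qquad R(D)\le R_n(D)\le R(D)+\kappa/n. \tag{5}
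$$
Let $Q_n^s$ be the output law of a minimizer in $F_n(s)$, and define the tilted information
$$
j_n^s(x)=-\log\sum_{\hat x}Q_n^s(\hat x)e^{-s\rho(x,\hat x)}.
$$
The optimality conditions of rate–distortion theory [15] state that
$$
\mathbf Ej_n^s(X^n)=F_n(s),\qquad \mathbf E\,e^{j_n^s(X^n)-s\rho(X^n,\hat x)}\le1\quad\text{for every string }\hat x. \tag{6}
$$
By its definition, $j_n^s$ changes by at most $s\bar\rho$ when one coordinate changes.

Let $D_{\max}=\min_{\hat x}\mathbf E\rho(X_1,\hat x)$. The function $F$ is concave, $F(0)=0$, and $F(s)\le sD_{\max}$. Let $\beta_0$ be the supremum of the $s$ for which $F(s)=sD_{\max}$. For $\beta\le\beta_0$, sending nothing gives $J_d(\beta)=F(\beta)$ for every $d$. For $\beta>\beta_0$, we have $F(\beta)<\beta D_{\max}$.

**Entropy at a given resolution.** Let $A$ be a real random variable that takes finitely many values given $V$. Let $N$ be an independent standard Gaussian variable, and let $h$ denote differential entropy. Define
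$$
\Phi_r(A|V)=I(A;A+rN|V)=h(A+rN|V)-h(rN)\ \ge0.
$$
Adding a function of $V$ to $A$ does not change $\Phi_r(A|V)$. The following properties are proved in Appendix B.

**Lemma 1.**

(a) $\Phi_r(A|V)\le\Phi_r(A'|V)+1+\log(1+\mathbf E|A-A'|/r)$.

(b) If $A$ is a function of $(U,V)$, then $0\le\Phi_r(A|V)-\Phi_r(A|V,V')\le I(U;V'|V)$.

(c) For $\sigma>r$,
$$
\Phi_r(A|V)-\Phi_\sigma(A|V)\ \ge\ \Phi_r(A|V,V')-\Phi_\sigma(A|V,V')\ \ge\ 0.
$$

(d) If $U_1,\dots,U_K$ have finite alphabets and $A_i$ is a function of $(U_i,V)$, then
$$
\Phi_{r\sqrt K}\Big(\sum_iA_i\Big|V\Big)\ge\frac1K\sum_i\Phi_r(A_i|V)-\mathrm{TC}(U_1,\dots,U_K|V)-\frac12 .
$$

We borrow the practice of counting entropy between two scales from Hochman [16] and Varjú [17]. Part (d) is an entropy power inequality for dependent summands. It follows from the entropic Brascamp–Lieb inequality [18]; see [19] for related inequalities.

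## III. A Structure Theorem for Nearly Optimal Test Channels

### A. Preliminaries and main result

A *stationary test channel* is a finite-alphabet process $W=(W_t)_{t\in\mathbb Z}$, jointly stationary with the source, such that $W_t$ contains a reproduction letter $\hat X_t$ as a component. Conditioning on $W$ always means conditioning on the whole process. We write $\pi$ for conditional laws of source symbols under the joint distribution. Put
$$
H_m=H(X^m|W),\qquad\bar H_W=\lim_{m}H_m/m,\qquad\bar D=\mathbf E\rho(X_1,\hat X_1).
$$
The *excess cost* of the test channel is
$$
\varepsilon=\bar H-\bar H_W+\beta\bar D-F(\beta).
$$
The information density of an interval $G$ is
$$
S_G=\log\frac{\pi(X_G|W)}{P(X_G)},\qquad S_m=S_{[1,m]}.
$$

**Theorem 1.** *Let $\beta>\beta_0$ and $0<\eta<\frac12$. There exist $r\ge1$ and $\delta_0>0$ with the following property. For every $0<\delta\le\delta_0$ and every stationary test channel with $\varepsilon\le\delta$, there is an $m\le1/\delta$ such that*
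$$
\Phi_r(S_m|W)\ge\Big(\frac12-\eta\Big)\log\frac1\delta .
$$

For a sum of $m$ independent nondegenerate terms, the order $\frac12\log m$ would follow from the central limit theorem. Here independence is replaced by a bound on the *total* conditional dependence over all scales, which we prove first. Throughout this section $\beta>\beta_0$ and $\varepsilon\le\delta$, and we omit $\beta$ from $F$, $F_n$ and $j_n$.

### B. Excess-entropy lemma

Let $\mathcal E_m=H_m-m\bar H_W$, with $\mathcal E_0=0$.

**Lemma 2.**

(a) The sequence $\mathcal E_m$ is nondecreasing, and for every $m$,
$$
\mathcal E_m\le\kappa+m\varepsilon,\qquad I(X^m;W)+\beta m\bar D-F_m\le\kappa+m\varepsilon .
$$

(b) If $G\subset\Omega$ are intervals and $|\Omega|\le1/\delta$, then $I(X_G;X_{\Omega\setminus G}|W)\le2(\kappa+1)$.

(c) Let $G_1,\dots,G_K$ be subintervals of an interval $\Omega$, ordered from left to right, with at least $g$ points between consecutive ones. Let $B=\Omega\setminus\bigcup_iG_i$. Then
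$$
\mathrm{TC}(X_{G_1},\dots,X_{G_K}|W,X_B)\le K(\mathcal E_{|\Omega|}-\mathcal E_g).
$$

*Proof:* By stationarity, $H_{m+1}-H_m=H(X_{m+1}|X^m,W)$ decreases to $\bar H_W$. Hence $\mathcal E_m$ is nondecreasing and nonnegative. Next,
$$
I(X^m;W)+\beta m\bar D-F_m=[H(X^m)-m\bar H]-[F_m-mF]+m\varepsilon-\mathcal E_m .
$$
The left side is nonnegative because $\hat X^m$ is a function of $W$. The first bracket is at most $\kappa$, and the second is nonnegative. This proves (a).

For (b), split $\Omega$ into $G$ and the two intervals beside it, of lengths $u$ and $v$. The information in question is at most
$$
\mathcal E_u+\mathcal E_{|G|}+\mathcal E_v-\mathcal E_{|\Omega|}\le2\mathcal E_{|\Omega|}\le 2(\kappa+1).
$$

For (c), the total correlation equals $\sum_{i\ge2}I(X_{G_i};X_{G_1},\dots,X_{G_{i-1}}|W,X_B)$. Let $M\subset B$ consist of the $g$ points immediately before $G_i$. Let $\Omega_-$ and $\Omega_+$ be the parts of $\Omega$ to the left and to the right of $M$. By the chain rule, the $i$th term is at most
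$$
I(X_{\Omega_+};X_{\Omega_-}|W,X_M)=\mathcal E_{|\Omega_-|+g}+\mathcal E_{g+|\Omega_+|}-\mathcal E_g-\mathcal E_{|\Omega|}\le\mathcal E_{|\Omega|}-\mathcal E_g .\qquad\blacksquare
$$

### C. Single-hole lemma

We now show that the information density fluctuates locally. Let $\Omega$ be an interval with $|\Omega|\le1/\delta$. Let $G\subset\Omega$ be an interval of length $b$, which we call a *hole*, and let $B\subset\Omega\setminus G$ contain both neighbors of $G$. For strings $x$ indexed by $G$, put
$$
q(x)=\pi(x|W,X_B),\qquad p(x)=P(x|X_B),\qquad\xi(x)=\log\frac{q(x)}{p(x)} .
$$
The law $p$ depends only on the two neighboring symbols, and $q$ vanishes wherever $p$ does.

**Lemma 3.** *There is a constant $a_b$, depending only on $b$, the source, $\rho$ and $\beta$, such that with probability at least $1-C/b-a_b\sqrt{|\Omega|\delta}$,*
$$
|\xi|\le a_b\ \text{ on the support of }p,\qquad\mathrm{Var}_q\,\xi\ge1/a_b. \tag{7}
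$$

*Proof:* We first show that $q$ differs from $p$, and then that $q$ is bounded below by a multiple of $p$.

*Step 1.* Write $\xi_G=\xi(X_G)$, $\rho_G=\rho(X_G,\hat X_G)$ and $\Lambda=\xi_G+\beta\rho_G-j_b(X_G)$. By (1) and (6), $\mathbf Ee^{-\Lambda}\le e^\kappa$. Also,
$$
\mathbf E\xi_G=I(X_G;W|X_B)\le I(X_G;W)+I(X_G;X_B|W).
$$
Lemma 2(a) and (b) therefore give $\mathbf E\Lambda\le C$, and (4) gives $\mathbf E|\Lambda|\le C$.

Define $\gamma>0$ by $3\gamma=\beta D_{\max}-F$. The variable $j_b(X_G)$ has mean at most $bF+\kappa$ and variance at most $Cb$. By the inequalities of Markov and Chebyshev,
$$
\Pr\{\xi_G+\beta\rho_G>b(F+\gamma)\}\le C/b .
$$
Moreover, $\Pr\{\xi_G<-\gamma b\}\le e^{-\gamma b}$. Hence, outside an event of probability $C/b$,
$$
\beta\rho_G\le b(F+2\gamma)=b(\beta D_{\max}-\gamma).
$$
Where $\xi(x)<1$, we have $q(x)\le e^{1+\kappa}P(x)$. It follows that
$$
\Pr\{\xi_G<1\}\le\frac Cb+e^{1+\kappa}\max_{\hat x}\Pr\big\{\beta\rho(X^b,\hat x)\le b(\beta D_{\max}-\gamma)\big\}\le\frac Cb .
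$$
The last step uses $\mathbf E\rho(X^b,\hat x)\ge bD_{\max}$ and (2). So, with probability at least $1-C/b$, some string has $\xi(x)\ge1$.

*Step 2.* Take $n=k|\Omega|$ and tile $[1,n]$ by $k$ translates of $\Omega$. Let $G_1,\dots,G_k$ be the corresponding translates of $G$. For each reproduction string $\hat x$, let $\nu_{\hat x}$ be the probability law proportional to $P(x)e^{j_n(x)-\beta\rho(x,\hat x)}$. The sum of these weights is at most one, by (6). Lemma 2(a) then gives
$$
\mathbf E\,\mathrm{KL}\big(\pi(\cdot|W)\,\|\,\nu_{\hat X^n}\big)\le I(X^n;W)+\beta n\bar D-F_n\le\kappa+n\delta .
$$

Reveal first the symbols of $[1,n]$ outside the $k$ holes, and then the holes one at a time. Let $\tilde q_i$ and $\tilde\nu_i$ be the laws of the $i$th hole given the earlier symbols, under $\pi(\cdot|W)$ and $\nu_{\hat X^n}$ respectively. Let $p_i$ be its source law given its neighbors.

Changing the contents of one hole changes $j_n-\beta\rho$ by at most $2\beta\bar\rho b$. So, under $\nu_{\hat x}$, the law of the $i$th hole given *all* other symbols is at least $2cp_i$, where $c=\frac12e^{-2\beta\bar\rho b}$. Averaging over the later holes gives $\tilde\nu_i\ge2cp_i$. By the chain rule and Pinsker's inequality, some $i$ satisfies
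$$
\mathbf E\max_x\big(2cp_i(x)-\tilde q_i(x)\big)^+\le\sqrt{(\kappa+n\delta)/k}.
$$

The conditioning in $\tilde q_i$ includes the $i$th translate of $B$, and the expression under the expectation is convex in $\tilde q_i$. By Jensen's inequality and stationarity, the same bound holds for the pair $(p,q)$. Letting $k\to\infty$ gives
$$
\mathbf E\max_x\big(2cp(x)-q(x)\big)^+\le\sqrt{|\Omega|\delta}.
$$
Let $p_*$ be the smallest positive value that $p$ can take, and set $a_b=2/(cp_*)$. By Markov's inequality, $q\ge cp$ everywhere, except with probability at most $a_b\sqrt{|\Omega|\delta}$.

Suppose that the conclusions of both steps hold. Then $\log c\le\xi\le\log(1/p_*)$ on the support of $p$. One string in this support has $\xi\ge1$, and another has $\xi\le0$. Each has $q$-probability at least $cp_*$, so $\mathrm{Var}_q\,\xi\ge cp_*/2$. This gives (7). $\blacksquare$

### D. Many-hole lemma

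The next lemma says that $S_m$ has nearly the largest possible entropy between the resolutions $r$ and $r\sqrt K$.

**Lemma 4.** *For every integer $K\ge3$ there are $r\ge K$, $m_0$ and $\delta_1>0$, independent of the test channel, such that for $\delta\le\delta_1$ and $m_0\le m\le1/\delta$,*
$$
\Phi_r(S_m|W)-\Phi_{r\sqrt K}(S_m|W)\ge\tfrac12\log K-C .
$$
*The constant $C$ does not depend on $K$.*

*Proof: Step 1 (placing the holes).* Choose $b$ so that the term $C/b$ of Lemma 3 is at most $1/(4\log K)$. Put
$$
r=\max(K,2a_b),\quad\sigma=r\sqrt K,\quad L=\lceil2a_b\sigma^2\rceil,\quad u_0=\lceil L(\kappa+1)\rceil,\quad m_0=b(2L+1)^{u_0}.
$$
Choose $\delta_1\le1/m_0$ so that $a_b\sqrt{m_0\delta_1}\le1/(4\log K)$.

Since $\mathcal E_{m_0}\le\kappa+1$, one of the numbers $g=b(2L+1)^u$, $0\le u<u_0$, satisfies $\mathcal E_{(2L+1)g}-\mathcal E_g\le1/L$. Inside $\Omega=[1,(2L+1)g]$, place the holes
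$$
G_i=(2i-1)g+[1,b],\qquad i=1,\dots,L .
$$
Let $B$ be the rest of $\Omega$, let $V=(W,X_B)$, and define $q_i,p_i,\xi_i$ as in Subsection C.

Consider the law of all the holes given $V$ and $X_{[1,m]\setminus\Omega}$. Its expected divergence from $\prod_iq_i$ is
$$
\mathrm{TC}(X_{G_1},\dots,X_{G_L}|V)+I(X_{G_1},\dots,X_{G_L};X_{[1,m]\setminus\Omega}|V)\le1+2(\kappa+1). \tag{8}
$$
Here the first term is bounded by Lemma 2(c). The second is at most $I(X_\Omega;X_{[1,m]\setminus\Omega}|W)$, to which Lemma 2(b) applies.

*Step 2 (selecting holes).* Call a hole *good* if it satisfies (7). This property is determined by $V$. Each hole fails to be good with probability at most $1/(2\log K)$. So the event $\mathcal G$ that at least half of the holes are good has probability at least $1-1/\log K$.

For a good hole, the variance of $\xi_i$ under $q_i$ lies between $1/a_b$ and $\sigma^2$. On $\mathcal G$, select good holes from left to right until their variances first sum to at least $\sigma^2$. The choice of $L$ makes this possible, and the sum is at most $2\sigma^2$. Off $\mathcal G$, select no hole.

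Let $V'$ consist of $W$ and all the symbols of $X^m$ outside the selected holes; it determines $V$. Let $\theta=\theta(V')$ be the divergence of the conditional law of the selected holes from the product of their laws $q_i$. By (8) and the chain rule, $\mathbf E\theta\le C$.

*Step 3 (estimating the entropies).* Fix a value of $V'$ in $\mathcal G$, and work conditionally on it. Under the source law, the selected holes are independent with laws $p_i$. Therefore
$$
S_m=\text{constant}+\Xi+\Lambda,\qquad\Xi=\sum_{i\text{ selected}}\big(\xi_i(X_{G_i})-\mathbf E_{q_i}\xi_i\big),
$$
where $\Lambda$ is the log-likelihood ratio of the true law of these holes against $\prod q_i$. By (4), $\mathbf E|\Lambda|\le\theta+2$.

Under $\prod q_i$, the terms of $\Xi$ are independent, centered and bounded by $r\le\sigma$. Since $e^z\le1+z+z^2$ for $|z|\le1$, the mean of $e^{|\Xi|/\sigma}$ under this law is at most $2e^2$. The variational formula for relative entropy gives, under the true law,
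$$
\mathbf E|\Xi|\le\sigma\big(\theta+\log(2e^2)\big).
$$
Lemma 1(a), with a constant $A'$, now yields
$$
\Phi_\sigma(S_m)\le C(1+\theta). \tag{9}
$$

By the Berry–Esseen theorem, under $\prod q_i$ the variable $\Xi$ falls in any interval of length $r$ with probability at most $Cr/\sigma$. So under that law $\Xi+rN$ has a density $f_0\le C/\sigma$. If $f$ is its density under the true law, data processing gives
$$
h(f)=-\mathrm{KL}(f\|f_0)-\int f\log f_0\ge\log\sigma-\theta-C .
$$
Subtract $h(rN)$, and use Lemma 1(a) to restore $\Lambda$. We obtain
$$
\Phi_r(S_m)\ge\tfrac12\log K-C(1+\theta). \tag{10}
$$

Off $\mathcal G$, the conditional value of $\Phi_r-\Phi_\sigma$ is nonnegative. Averaging (9) and (10) over $V'$ therefore gives
$$
\Phi_r(S_m|V')-\Phi_\sigma(S_m|V')\ge\Big(1-\frac1{\log K}\Big)\frac{\log K}2-C(1+\mathbf E\theta)\ge\tfrac12\log K-C .
$$
Lemma 1(c) allows us to replace $V'$ by $W$. $\blacksquare$

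### E. Proof of Theorem 1

Fix $K\ge3$, take $r,m_0,\delta_1$ from Lemma 4, and let $\sigma=r\sqrt K$ and $\delta\le\delta_1$. Suppose that $m\ge m_0$ and $2Km\le1/\delta$. Divide $[1,2Km]$ into consecutive intervals $G_1,\dots,G_{2K}$ of length $m$. Then
$$
S_{2Km}-\sum_{i=1}^{2K}S_{G_i}=\log\frac{\pi(X^{2Km}|W)}{\prod_i\pi(X_{G_i}|W)}-\log\frac{P(X^{2Km})}{\prod_iP(X_{G_i})}.
$$
The two log-likelihood ratios have means at most $2K\mathcal E_m$ and $2K\kappa$. By (4), the left side has mean absolute value at most $CK\le C\sigma$.

Let $V$ consist of $W$ and the source symbols in the odd-numbered intervals. For odd $i$, $S_{G_i}$ is a function of $V$. Parts (b), (a) and (d) of Lemma 1, in this order, give
$$
\begin{aligned}
\Phi_\sigma(S_{2Km}|W)&\ge\Phi_\sigma(S_{2Km}|V)\ge\Phi_\sigma\Big(\sum_{i\text{ even}}S_{G_i}\Big|V\Big)-C\\
&\ge\frac1K\sum_{i\text{ even}}\Phi_r(S_{G_i}|V)-\mathrm{TC}(X_{G_2},X_{G_4},\dots,X_{G_{2K}}|V)-C .
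\end{aligned}
$$
By Lemmas 1(b) and 2(b), each $\Phi_r(S_{G_i}|V)$ in the sum is at least $\Phi_r(S_m|W)-2(\kappa+1)$. Lemma 2(c) bounds the total correlation. Combining these bounds with Lemma 4, we get
$$
\Phi_r(S_{2Km}|W)\ge\Phi_r(S_m|W)+\tfrac12\log K-C-K(\mathcal E_{2Km}-\mathcal E_m), \tag{11}
$$
where $C$ does not depend on $K$.

Let $k$ be the largest integer with $m_0(2K)^k\le1/\delta$, and apply (11) $k$ times, starting from $m_0$. The last terms telescope. For $m=m_0(2K)^k$, the result is
$$
\Phi_r(S_m|W)\ge k\big(\tfrac12\log K-C\big)-K(\kappa+1).
$$
Choose $K$ so that $(\frac12\log K-C)/\log(2K)>\frac12-\eta$. With this $K$ fixed, $k=\log(1/\delta)/\log(2K)-O(1)$. The theorem follows for all sufficiently small $\delta$. $\blacksquare$

## IV. The Converse for Codes with Delay

### A. Main result

**Theorem 2.** *For every $\beta>\beta_0$,*
$$
\liminf_{d\to\infty}\frac d{\log d}\big(J_d(\beta)-F(\beta)\big)\ge\frac12 .
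$$

Since $J_d$ is an infimum over all horizons, the theorem also covers block codes.

It has a constrained form as well. If $-\beta$ is a slope of $R$ at $D$, then $R(D)+\beta D=F(\beta)$, and so
$$
R_d(D)-R(D)\ge J_d(\beta)-F(\beta). \tag{12}
$$
Every $D$ strictly between the minimal distortion and $D_{\max}$ has such a slope with $\beta>\beta_0$, unless $R$ is linear on $[D,D_{\max}]$.

### B. Tracking lemma

The following lemma is the structure theorem of [1], [4], applied to the Markov chain of source windows as in [6]. We include its short proof. Let $\Omega_t=[t-d,t]\cap[1,T]$.

**Lemma 5.** *Without increasing the cost, the encoder of any code can be replaced by a deterministic encoder $Y_t=f_t(X_{\Omega_t},Y^{t-1})$.*

*Proof:* Keep the decoder and all the prefix codes fixed. The encoder then faces a finite Markov decision problem with state $(X_{\Omega_t},Y^{t-1})$ and action $Y_t$. Indeed, $\ell_t$ and $\rho(X_{t-d},g_t(Y^t))$ are functions of the state and the action. The law of the next state depends on the past only through this pair. Backward induction gives an optimal policy that is a deterministic function of the state. $\blacksquare$

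### C. Proof of Theorem 2

Fix $\eta$, take $r$ and $\delta_0$ from Theorem 1, and let $d\ge3$ be so large that $\delta=(\log d)/d\le\delta_0$. Consider a code with delay $d$, any horizon $T$ and cost $J$. We may assume that $J-F(\beta)\le\delta$, and that the encoder has the form given in Lemma 5.

*Step 1: A stationary test channel.* Cut $\mathbb Z$ into blocks of length $T$, with a uniformly distributed offset that is independent of the source. Apply the code separately to each block. Let $W_t$ consist of $\hat X_t$ and, if $t$ starts a block, all the indices of that block. Then $W$ is a stationary test channel, and it determines the offset.

At most $n/T+2$ blocks meet $[1,n]$. Given the offset, the indices of all other blocks are functions of the symbols outside $[1,n]$. By (1),
$$
I(X^n;W)\le\kappa+(n/T+2)H(Y^{T+d}).
$$
Kraft's inequality gives $H(Y^{T+d})\le\mathbf E\sum_t\ell_t$. Dividing by $n$ and letting $n\to\infty$, we find that the excess cost satisfies $\varepsilon\le J-F(\beta)\le\delta$.

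Take $m\le d/\log d$ from Theorem 1, and put
$$
G=[1,m],\qquad B=[1-d,0]\cup[m+1,m+d],\qquad V=(W,X_B),\qquad\Delta=I(X_G;X_B|W).
$$

*Step 2: An upper bound on $\Delta$.* Divide $[1,k(d+m)+d]$ into $k+1$ intervals of length $d$, alternating with $k$ intervals of length $m$. Revealing the intervals of length $d$ first, we obtain
$$
H_{k(d+m)+d}\le(k+1)H_d+k(H_m-\Delta).
$$
Divide by $k$ and let $k\to\infty$. By Lemma 2(a),
$$
\Delta\le\mathcal E_d+\mathcal E_m\le2\kappa+(d+m)\big(J-F(\beta)\big)\le2\kappa+2\log d. \tag{13}
$$

*Step 3: A lower bound on $\Delta$.* Condition on the offset and on all source symbols outside $G$. The law of $X_G$ is then $P(\cdot|X_B)$, and the indices of the blocks that miss $G$ are determined.

By Lemma 5, specifying the remaining indices imposes finitely many constraints, each on at most $d+1$ consecutive source symbols. A constraint that involves a symbol of $G$ involves only symbols of $G\cup B$. Hence, given $W$ and all symbols outside $G$, the law of $X_G$ is $P(\cdot|X_B)$ conditioned on a set $\mathcal A$ that depends only on $V$. This law is a function of $V$, so it is also the law given $V$:
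$$
\pi(x|V)=\frac{P(x|X_B)\,\mathbb 1\{x\in\mathcal A\}}{P(\mathcal A|X_B)} .
$$
Consequently,
$$
S_m=-\log P(\mathcal A|X_B)-\log\frac{\pi(X_G|V)}{\pi(X_G|W)}+\log\frac{P(X_G|X_B)}{P(X_G)} .
$$
The first term is a function of $V$. The two log-likelihood ratios have means $\Delta$ and at most $\kappa$. By (4) and Lemma 1(b), (a),
$$
\Phi_r(S_m|W)\le\Delta+\Phi_r(S_m|V)\le\Delta+1+\log(5+\kappa+\Delta). \tag{14}
$$

Theorem 1, (13) and (14) together give
$$
\Big(d+\frac d{\log d}\Big)\big(J-F(\beta)\big)\ge\Big(\frac12-\eta\Big)\log d-O(\log\log d),
$$
uniformly in the code and its horizon. Since $\eta$ is arbitrary, the theorem follows. $\blacksquare$

*Remark:* The codeword lengths enter only through Kraft's inequality. The bound therefore also applies to the fixed-rate systems of [1], with any amount of memory.

## V. Achievability

### A. Preliminaries and main results

Let $D_\beta$ be the right derivative of $F$ at $\beta$. It satisfies $R(D_\beta)+\beta D_\beta=F(\beta)$. Call $\beta$ *regular* if there is a constant $A_\beta$ such that
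$$
F(\beta+t)\ge F(\beta)+tD_\beta-A_\beta t^2\qquad\text{for }0\le t\le2. \tag{15}
$$
A concave function has a second-order Taylor expansion at almost every point. Hence *almost every $\beta$ is regular, for every source*.

**Theorem 3.** *For every feasible $D$ and every $d\ge1$, block codes of length $d+1$ give*
$$
R_d(D)\le R(D)+\frac{\log d+C}{d}.
$$
*If $\beta$ is regular, they give*
$$
R_d(D_\beta)\le R(D_\beta)+\Big(\frac12+o(1)\Big)\frac{\log d}d .
$$

The first bound also follows from (5) and the strong functional representation lemma [20]; the new part is the second. Combining Theorems 2 and 3 through (12) gives the main result of the paper.

**Theorem 4.** *For every irreducible aperiodic finite Markov source, every finite distortion measure and every $\beta>\beta_0$,*
$$
\Big(\frac12-o(1)\Big)\frac{\log d}d\le J_d(\beta)-F(\beta)\le\big(1+o(1)\big)\frac{\log d}d .
$$
*For every regular $\beta>\beta_0$, and hence for almost every $\beta>\beta_0$,*
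$$
J_d(\beta)-F(\beta)\ \sim\ R_d(D_\beta)-R(D_\beta)\ \sim\ \frac{\log d}{2d}.
$$
*The same statements hold for the best variable-rate block codes of length $d+1$.*

Theorem 3 rests on two lemmas. The first reduces coding to the concentration of an information density, and the second proves that concentration.

### B. One-shot lemma

The construction below is the Poisson functional representation of Li and El Gamal [20]. Concentration of the information density is known to halve its logarithmic overhead for product channels [21], [10].

**Lemma 6.** *Let a test channel from $X^n$ to $\hat X^n$ have information density $\iota$ and mutual information $\mu=\mathbf E\iota$. There is a mixture of block codes with the same expected distortion and with expected length at most $\mu+\log(1+\mathbf E|\iota-\mu|)+C$.*

*Proof:* Let $\tau_1<\tau_2<\cdots$ be a unit-rate Poisson process. Let $Z_1,Z_2,\dots$ be independent strings drawn from the output law of the channel. For a source string $x$, the encoder sends the index $Y$ that minimizes $\tau_ke^{-\iota(x;Z_k)}$, and the decoder outputs $Z_Y$. Each realization of $(\tau_k,Z_k)_{k\ge1}$ defines a block code that uses finitely many indices.

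The points $(\tau_ke^{-\iota(x;Z_k)},Z_k)$ form a Poisson process whose intensity is Lebesgue measure times the channel law given $x$. Hence $Z_Y$ has that law, and the minimum $U$ is a unit exponential variable independent of $Z_Y$. Given $(U,Z_Y)$, the other original points form a Poisson process whose intensity is at most the original one. So the expected number of them before time $\tau_Y=Ue^\iota$ is at most $Ue^\iota$. Therefore
$$
\mathbf E[Y|X^n,Z_Y]\le1+e^\iota,\qquad\mathbf E(\log Y-\iota^+)^+\le\mathbf E\big[Ye^{-\iota^+}\big]\le2 .
$$

Put $w=1+\mathbf E|\iota-\mu|$ and $\varphi(u)=u+|u-\mu|/w$. Grouping the integers $k$ by $\lfloor\log k\rfloor$ shows that $\sum_ke^{-\varphi(\log k)}\le Cw$. So there is a prefix code with lengths at most $\varphi(\log k)+\log w+C$.

The function $\varphi$ is nondecreasing and 2-Lipschitz. Also, $\mathbf E\iota^+\le\mu+1$ and $|\iota^+-\mu|\le|\iota-\mu|$. Thus
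$$
\mathbf E\varphi(\log Y)\le\mathbf E\varphi(\iota^+)+4\le\mu+6.\qquad\blacksquare
$$

### C. Concentration lemma

**Lemma 7.** *Let $\beta$ be regular, and let $\iota_n$ be the information density of a test channel that attains $R_n(D_\beta)$. Then $\mathbf E|\iota_n-\mathbf E\iota_n|\le n^{1/2+o(1)}$.*

The difficulty is the distortion $\rho_n=\rho(X^n,\hat X^n)$, since no mixing rate is known for the optimal reproduction. We approximate $\rho_n$ by a difference quotient of $j_n^s$ in $s$, which depends on the source alone. We then bound that quotient through second differences, as in Zygmund's treatment of smooth functions [22].

*Proof: Step 1 (second differences).* For $0\le t\le2$, let
$$
\Lambda_n^t=\iota_n+(\beta+t)\rho_n-j_n^{\beta+t}(X^n).
$$
By (6), $\mathbf Ee^{-\Lambda_n^t}\le1$. By (5) and (15), $\mathbf E\Lambda_n^t\le\kappa+A_\beta nt^2$. So (4) gives
$$
\mathbf E|\Lambda_n^t|\le C(1+nt^2). \tag{16}
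$$
For $0<t\le1$, define the following function of $X^n$:
$$
\Gamma_n^t=2j_n^{\beta+t}-j_n^\beta-j_n^{\beta+2t}=\Lambda_n^0+\Lambda_n^{2t}-2\Lambda_n^t .
$$
By (16),
$$
\mathbf E|\Gamma_n^t|\le C\qquad\text{whenever }n\le t^{-2}. \tag{17}
$$

*Step 2 (almost additivity).* For any $s,m,n$, let
$$
\zeta=j_{m+n}^s(X^{m+n})-j_m^s(X^m)-j_n^s(X_{[m+1,m+n]}).
$$
Expand $e^{-j_m^s}e^{-j_n^s}$ by the definition of the tilted information, and apply (6) at length $m+n$. This gives $\mathbf Ee^\zeta\le1$. Expand $e^{-j_{m+n}^s}$ instead, use (1) to separate the two blocks, and apply (6) to each. This gives $\mathbf Ee^{-\zeta}\le e^\kappa$. (A related comparison across a cut appears in [14] for binary symmetric chains.)

Fix an integer $q\ge2$, and let $C_q$ denote constants that may also depend on $q$. The two exponential bounds imply that, uniformly in $m,n,t$,
$$
\big\|\Gamma_{m+n}^t(X^{m+n})-\Gamma_m^t(X^m)-\Gamma_n^t(X_{[m+1,m+n]})\big\|_q\le C_q. \tag{18}
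$$

*Step 3 (short blocks).* Let $t=2^{-i}$ with $i\ge0$, and put $M=t^{-2}$. For $m\le M$, let $A$ and $A'$ be the values of $|\Gamma_m^t|$ on two adjacent blocks, and let $a=\|A\|_q$. Log-convexity of moments and (17) give, for $1\le k\le q-1$,
$$
\mathbf EA^k\,\mathbf EA^{q-k}\le\mathbf EA\,\mathbf EA^{q-1}\le Ca^{q-1}.
$$
Applying (1) to the cross terms in the binomial expansion, we obtain
$$
\mathbf E(A+A')^q\le2a^q+C_qa^{q-1}\le2(a+C_q)^q .
$$
By (18), $\|\Gamma_{2m}^t\|_q\le2^{1/q}\|\Gamma_m^t\|_q+C_q$. Since $|\Gamma_1^t|\le C$, iteration yields
$$
\|\Gamma_m^t\|_2\le\|\Gamma_m^t\|_q\le C_qm^{1/q}\qquad\text{for every power of two }m\le M. \tag{19}
$$

*Step 4 (long blocks).* Halve a block of length $2^kM$ repeatedly, down to length $M$. This writes $\Gamma^t_{2^kM}$ as a sum of $2^k$ shifts of $\Gamma_M^t$ and, for each $l=1,\dots,k$, a sum of $2^{k-l}$ shifts of the remainder in (18). Within each of these sums, the blocks are consecutive and disjoint. By (3), (18) and (19),
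$$
\mathrm{sd}(\Gamma_{2^kM}^t)\le C_q2^{k/2}M^{1/q}+C\sum_{l=1}^k2^{(k-l)/2}\le C_q2^{k/2}M^{1/q}.
$$
For a general $n\ge\max(M,2)$, split $[1,n]$ according to the binary expansion of $n$. There are $O(\log n)$ pieces, each covered by the last bound or by (19). Using (18) at each cut, we get
$$
\mathrm{sd}(\Gamma_n^t)\le C_q\,t\,n^{1/2+1/q}\log n. \tag{20}
$$

*Step 5 (the distortion).* Put $\Psi^t=(j_n^{\beta+t}-j_n^\beta)/t$, so that $\Psi^t-\Psi^{2t}=\Gamma_n^t/(2t)$. Choose $k$ with $4^k\le n<4^{k+1}$, and set $t=2^{-k}$. Then
$$
\Psi^t=\Psi^2+\sum_{i=0}^k2^{i-1}\Gamma_n^{2^{-i}} .
$$
By (2), $\mathrm{sd}(\Psi^2)\le C\sqrt n$. With (20), this gives $\mathrm{sd}(\Psi^t)\le C_qn^{1/2+1/q}\log^2n$. Finally,
$$
\rho_n=\Psi^t+\frac{\Lambda_n^t-\Lambda_n^0}t,\qquad\iota_n=j_n^\beta-\beta\rho_n+\Lambda_n^0 .
$$
By (16), the terms involving $\Lambda$ have mean absolute value at most $C\sqrt n$. By (2), $\mathrm{sd}(j_n^\beta)\le C\sqrt n$. Hence $\mathbf E|\iota_n-\mathbf E\iota_n|\le C_qn^{1/2+1/q}\log^2n$ for every $q$. $\blacksquare$

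### D. Proof of Theorem 3

Let $n=d+1$, and apply Lemma 6 to a test channel that attains $R_n(D)$. By (5), $\mu\le nR(D)+\kappa$. By (4), $\mathbf E|\iota-\mu|\le2\mu+2\le Cn$, which gives the first bound. If $\beta$ is regular and $D=D_\beta$, Lemma 7 replaces $Cn$ by $n^{1/2+o(1)}$, which gives the second. $\blacksquare$

## VI. Conclusion

For every irreducible aperiodic finite Markov source, a delay limit of $d$ costs $\Theta(\log d/d)$ in variable-rate lossy coding, unless sending nothing attains Shannon's limit. At almost every slope the cost is asymptotic to $(\log d)/(2d)$, whatever the transition matrix and the distortion measure. At those slopes, unlimited memory gives no leading-order gain over block coding. The proof describes nearly optimal test channels without solving the rate–distortion problem.

Three questions are not settled here. At the exceptional slopes, which form a null set, we only place the coefficient between $\frac12$ and $1$. For fixed-rate transmission our converse applies, but we have not given a matching scheme. Finally, side information at the decoder needs a different argument, since the encoder of [4] must then track a belief that depends on the whole past, and Lemma 5 is no longer available.

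## Appendix

### A. Properties of the source

*Proof of (1).* As $m\to\infty$, the probabilities $P(X_0=a,X_m=a')$ converge to positive limits. So their nonzero values are at least $e^{-\kappa}$, for some $\kappa$ independent of $m$. Given all symbols outside $G$, the law of $X_G$ depends only on the two neighbors $a,a'$, and
$$
P(x_G|a,a')\le\frac{P(x_G)}{P(a,a')}\le e^\kappa P(x_G).
$$
Averaging gives (1) for any $B$.

*Proof of (2).* Two copies of the chain, started from any two states, can be coupled so that they differ in at most $C$ positions on average. So the increments of the martingale $\mathbf E[f(X^n)|X^t]$ are bounded by $Ca$. Summing their variances gives (2).

*Proof of (3).* For $l\ge1$, the covariance of $f(X_{G_i})$ and $f(X_{G_{i+l}})$ equals the covariance of their conditional means given the last symbol of $G_i$ and the first symbol of $G_{i+l}$, respectively. These symbols are at least $l$ steps apart, and the powers of the transition matrix converge geometrically. The covariance is therefore at most $C\alpha^l\,\mathrm{Var}f(X_{G_1})$ in absolute value, for some $\alpha<1$. Summation gives (3).

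*Proof of (5).* Using optimal test channels separately on two adjacent blocks shows that $F_{m+n}\le F_m+F_n$. Conversely, for any $U$, (1) gives
$$
I(X^{m+n};U)\ge I(X^m;U)+I(X_{[m+1,m+n]};U)-\kappa ,
$$
so that $F_{m+n}\ge F_m+F_n-\kappa$. Thus $F_n$ is subadditive and $F_n-\kappa$ is superadditive. By Fekete's lemma, $F_n/n$ converges, and it exceeds its limit by an amount between $0$ and $\kappa/n$.

Since $R_n(D)=\sup_{s\ge0}\{F_n(s)/n-sD\}$, the same is true of $R_n(D)$. Finally, $F_n(s)/n=\min_D\{R_n(D)+sD\}$, which identifies the limit of $F_n/n$ as $F$.

### B. Proof of Lemma 1

(a) Let $N'$ be another independent standard Gaussian variable. By the chain rule,
$$
\begin{aligned}
\Phi_r(A|V)&\le I(A,A';A'+rN'|V)+I(A,A';A+rN\,|\,A'+rN',V)\\
&\le\Phi_r(A'|V)+h(A-A'+rN-rN')-h(rN).
\end{aligned}
$$
Now use $h(Z)\le\log(2e\,\mathbf E|Z|)$ and $\mathbf E|N-N'|=2/\sqrt\pi$.

(b) The difference equals $I(A+rN;V'|V)$, and data processing applies.

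(c) Let $Z$ be an independent Gaussian variable of variance $\sigma^2-r^2$. Then
$$
\Phi_r(A|V)-\Phi_\sigma(A|V)=\log(\sigma/r)-I(Z;A+rN+Z|V).
$$
Since $Z$ is independent of all the other variables, the last information can only increase when $V'$ is added to the conditioning. It increases further, to $\log(\sigma/r)$, when $A$ is added too.

(d) We use the entropic form of the geometric Brascamp–Lieb inequality [18]. It states that if unit vectors $u_i$ in a Euclidean space and numbers $c_i>0$ satisfy $\sum_ic_iu_iu_i^{\mathsf T}=\mathrm{Id}$, then
$$
h(Z)\le\sum_ic_i\,h(\langle u_i,Z\rangle)
$$
for every random vector $Z$ with finite second moments for which these entropies are finite. We apply it only to finite Gaussian mixtures.

We may assume $K\ge2$ and fix the value of $V$. Put $Z_i=A_i+rN_i$, with independent noises, and $\Sigma=\sum_iZ_i$. In the hyperplane orthogonal to $\mathbf 1=(1,\dots,1)$, the hypothesis holds with
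$$
u_i=\frac{e_i-\mathbf 1/K}{\sqrt{1-1/K}},\qquad c_i=1-\frac1K .
$$
Apply the inequality to the projection of $(Z_1,\dots,Z_K)$ onto this hyperplane, conditionally on $\Sigma$:
$$
\begin{aligned}
h(Z_1,\dots,Z_K)&\le h\big(\Sigma/\sqrt K\big)+\Big(1-\frac1K\Big)\sum_i\Big[h(Z_i|\Sigma)+\frac12\log\frac K{K-1}\Big]\\
&\le h(\Sigma)-\frac12\log K+\Big(1-\frac1K\Big)\sum_ih(Z_i)+\frac12 .
\end{aligned}
$$
By data processing, the left side is at least $\sum_ih(Z_i)-\mathrm{TC}(U_1,\dots,U_K)$. The noise in $\Sigma$ has standard deviation $r\sqrt K$. Rearranging, subtracting $h(rN)$ and averaging over $V$ gives (d). $\blacksquare$
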